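\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\des}{des}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Siladi\'c's theorem: a short proof by merging two lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse proved a non-dilated version of Siladi\'c's partition identity with a system of $q$-difference equations, and Konan later proved it with an algorithm that repeatedly exchanges neighbouring parts. We give a short bijective proof which needs neither. After the minimal partition attached to the word of colours is subtracted, both sides of the identity are described by a list of distinct integers and a list of even integers. The difference conditions then say that these two lists have been merged, from left to right, according to a single inequality.
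\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as a sum of positive integers, called parts, listed from largest to smallest. Thus $3$ has the three partitions $3$, $2+1$ and $1+1+1$. The Rogers-Ramanujan identities~\cite{RR} are the model for a large family of theorems in which partitions restricted by the gaps between their parts are equinumerous with partitions restricted by congruences. Siladi\'c~\cite{Siladic} found the following member of this family in the representation theory of the affine Lie algebra $A_2^{(2)}$. We quote it in the form given in~\cite{Dousse14}.

\begin{theorem}[Siladi\'c]
\label{th:siladic}
There are as many partitions of $n$ into distinct odd parts as partitions $\lambda_1+\cdots+\lambda_s$ of $n$ in which no part equals $2$ and, for all $i<s$, we have $\lambda_i-\lambda_{i+1}\geq 5$ and
\begin{align*}
\lambda_i-\lambda_{i+1}=5 &\Rightarrow \lambda_i\equiv 1,4 \pmod 8,\\
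\lambda_i-\lambda_{i+1}=6 &\Rightarrow \lambda_i\equiv 1,3,5,7 \pmod 8,\\
\lambda_i-\lambda_{i+1}=7 &\Rightarrow \lambda_i\equiv 0,1,3,4,6,7 \pmod 8,\\
\lambda_i-\lambda_{i+1}=8 &\Rightarrow \lambda_i\equiv 0,1,3,4,5,7 \pmod 8.
\end{align*}
\end{theorem}

The method of weighted words, which Alladi and Gordon~\cite{AG} devised for Schur's theorem, lifts such a statement to an identity on coloured integers. Dousse~\cite{Dousse17} found the lift of Theorem~\ref{th:siladic}. Its parts are
\[
k_a,\ k_b \quad (k\geq 1),\qquad k_{ab}\quad (k\geq 2),\qquad k_{a^2},\ k_{b^2}\quad (k\geq 3,\ k \text{ odd}).
\]
(In~\cite{Dousse17}, the parts $1_{ab}$ and $1_{b^2}$ are forbidden, and $1_{a^2}$ is not among the coloured integers.) The difference $\lambda_i-\lambda_{i+1}$ must be at least the entry of the following matrix in the row of $\lambda_i$ and the column of $\lambda_{i+1}$:
\[
A=\bordermatrix{ & a & b & ab & a^2 & b^2 \cr
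a_{odd} & 2&2&1&2&2 \cr
a_{even}&2&2&2&3&3 \cr
b_{odd} &1&2&1&2&2 \cr
b_{even} &1&2&1&1&3 \cr
ab_{odd} &2&3&2&2&3 \cr
ab_{even} &2&2&2&3&3 \cr
a^2 &3&3&3&4&4 \cr
b^2 &2&3&2&2&4 }.
\]

\begin{theorem}[Dousse]
\label{th:main}
Let $D(u,v,n)$ count the partitions of $n$ into the parts above which satisfy the difference conditions of $A$ and in which the product of the colours of all the parts is $a^ub^v$. Then
\[
\sum_{u,v,n\in\N} D(u,v,n)a^ub^vq^n=\prod_{k\geq 1}(1+aq^k)(1+bq^k).
\]
\end{theorem}

The dilation $q\to q^4$, $a\to aq^{-3}$, $b\to bq^{-1}$ turns this into a refinement of Theorem~\ref{th:siladic}, and other dilations give companions of the theorems of Siladi\'c and Schur; see~\cite{Dousse17}.

Dousse's proof sets up eight $q$-difference equations and establishes four identities between their solutions by a simultaneous induction, whose first cases are checked by computer. Konan~\cite{Konan20,Konan22} then gave a bijective proof, valid for any number of colours and modelled on Bressoud's proof~\cite{Bressoud} of Schur's theorem. He fuses parts that are too close, and then exchanges neighbouring parts, altering their sizes and colours, until the difference conditions hold. A second algorithm goes the other way. In that approach one has to show that the two algorithms stop, that their outputs are well defined and lie in the right sets, and that they are inverse to each other.

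In this paper we prove Theorem~\ref{th:main} without recurrences and without exchanging parts. A change of variables reduces the theorem to the fact that two sorted lists can be merged in exactly one way under a certain comparison rule. This reduction and the merging argument are our contribution. From Konan~\cite{Konan20,Konan22} we take the idea of distinguishing $ab$ from $ba$ and of keeping the word of colours fixed, and Lemma~\ref{lem:rule} condenses his four formulas for the difference conditions~\cite[Section~2.2]{Konan20} into one. Subtracting a minimal partition is a classical device, used in particular in~\cite{AG}, and pairing off equal parts goes back to Euler and Glaisher. The proof relies on no result from these works.

\section{Idea of the proof}
\label{sec:idea}

We regard each colour as a word of one or two letters. The colours $a^2$ and $b^2$ are the words $aa$ and $bb$, and the colour $ab$ is written $ab$ on odd parts and $ba$ on even parts. So \emph{a part with a two-letter colour is even if its colour is $ba$, and odd otherwise}. The \emph{word} of a partition is the concatenation of the colours of its parts, from the largest part to the smallest.

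Let $\cD_w$ be the set of partitions of Theorem~\ref{th:main} with word $w$. Let $\cC_w$ be the set of partitions with word $w$ into distinct parts taken from
\[
1_a<1_b<2_a<2_b<\cdots.
\]
The two sides of Theorem~\ref{th:main} are the generating functions of $\bigcup_w\cD_w$ and $\bigcup_w\cC_w$, and on both sides the exponents of $a$ and $b$ count the letters $a$ and $b$ in $w$. It is therefore enough to find, for each non-empty word $w=w_1\cdots w_m$, a bijection between $\cC_w$ and $\cD_w$ which preserves the sum of the parts.

Fix $w$ from now on. The minimal partition $h_1+\cdots+h_m$ in $\cC_w$ is given by
\begin{equation}
\label{eq:h}
h_m=1,\qquad h_j-h_{j+1}=\begin{cases}0&\text{if } w_jw_{j+1}=ba,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
We subtract it on both sides of the identity.

Integers $\nu_1,\dots,\nu_m$ coloured $w_1,\dots,w_m$ form an element of $\cC_w$ if and only if the numbers $\mu_j=\nu_j-h_j$ satisfy $\mu_1\geq\cdots\geq\mu_m\geq0$. Group the $\mu_j$ into as many disjoint pairs of equal numbers as possible, zeros included. List the unpaired numbers as $p_1,\dots,p_r$ and the sums of the pairs as $e_1,\dots,e_t$. This gives a bijection from $\cC_w$ to the set $\cL_m$ of pairs of (possibly empty) lists of integers such that
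\begin{equation}
\label{eq:lists}
p_1>\cdots>p_r\geq0,\qquad e_1\geq\cdots\geq e_t\geq0,\qquad \text{all $e_i$ are even},\qquad r+2t=m.
\end{equation}
Indeed, $\mu$ is recovered by cutting each $e_i$ into two equal halves and sorting the halves together with the $p_i$.

On the other side we shall obtain tilings. A \emph{tiling} is a division of a row of cells $1,\dots,m$ into squares (one cell) and dominoes (two adjacent cells), with an integer label on each square and an even integer label on each domino. It is \emph{admissible} if its last label is non-negative and any two adjacent tiles, the left one starting at cell $j$, satisfy the appropriate condition below.
\[
\begin{array}{clll}
 & \text{left tile} & \text{right tile} & \text{condition}\\ \hline
\text{(T1)} & \text{square } p & \text{square } p' & p>p'\\
\text{(T2)} & \text{square } p & \text{domino } e & p\geq e+h_{j+1}\\
\text{(T3)} & \text{domino } e & \text{square } p & p<e+h_{j+1}\\
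\text{(T4)} & \text{domino } e & \text{domino } e' & e\geq e'
\end{array}
\]
In Section~\ref{sec:tilings} we check that subtracting the $h_j$ identifies $\cD_w$ with the set of admissible tilings. In Section~\ref{sec:merge} we prove the following.

\begin{proposition}
\label{prop:key}
Listing the labels of the squares and, separately, those of the dominoes, both from left to right, is a bijection from the set of admissible tilings to $\cL_m$.
\end{proposition}

We then have bijections
\[
\cC_w\longleftrightarrow\cL_m\longleftrightarrow\{\text{admissible tilings}\}\longleftrightarrow\cD_w.
\]
At either end the sum of the parts is $\sum p_i+\sum e_i+\sum h_j$, and Theorem~\ref{th:main} follows.

\section{Difference conditions and tilings}
\label{sec:tilings}

We first replace the matrix $A$ by a formula. For a word $c$, write $|c|$ for its length and $\des(c)$ for the number of times a letter $b$ is immediately followed by a letter $a$.

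\begin{lemma}
\label{lem:rule}
If $\lambda_i$ and $\lambda_{i+1}$ have colours $c$ and $c'$, the condition imposed on them by $A$ is equivalent to
\begin{equation}
\label{eq:rule}
\lambda_i-\lambda_{i+1}\geq|c|+1-\des(cc').
\end{equation}
\end{lemma}

\begin{proof}
Here are the values of the right-hand side. The rows are in the same order as in $A$, and the columns $ab$ and $ba$ both correspond to the column $ab$ of $A$.
\[
\begin{array}{l|llllll}
 & a & b & ab & ba & aa & bb\\ \hline
a_{odd}  & 2&2&2^*&1&2&2\\
a_{even} & 2&2&2&1^*&2^*&2^*\\
b_{odd}  & 1&2&1&1&1^*&2\\
b_{even} & 1&2&1&1&1&2^*\\
ab       & 2&3&2&2&2&3\\
ba       & 2&2&2&1^*&2^*&2^*\\
aa       & 3&3&3&2^*&3^*&3^*\\
bb       & 2&3&2&2&2&3^*
\end{array}
\]
The unstarred entries agree with $A$. A starred entry and the corresponding entry of $A$ are consecutive integers, and $\lambda_i-\lambda_{i+1}$ cannot equal the smaller of the two, because the row and column force it to have the opposite parity. So the two bounds are equivalent.
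\end{proof}

The colours of a partition in $\cD_w$ cut $w$ into pieces of length one or two, and hence divide the cells $1,\dots,m$ into squares and dominoes. We label the tile of $\lambda_i$ by
\begin{equation}
\label{eq:labels}
\begin{cases}
\lambda_i-h_j&\text{if it is a square on cell } j,\\
\lambda_i-h_j-h_{j+1}&\text{if it is a domino on cells } j,\ j+1.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:tilings}
This is a bijection from $\cD_w$ to the set of admissible tilings.
\end{lemma}

\begin{proof}
Since $w$ is fixed, the tiles and their labels determine the coloured integers $\lambda_i$. We translate the three requirements for these to form an element of $\cD_w$.

\emph{Parity.} By~\eqref{eq:h}, $h_j+h_{j+1}$ is even exactly when $w_jw_{j+1}=ba$. So a part with a two-letter colour has the required parity if and only if its label is even.

\emph{Differences.} Let $\lambda_i$ and $\lambda_{i+1}$ have colours $c$ and $c'$, and let their tiles together cover the cells $j,\dots,k$. By~\eqref{eq:h} we have $h_j-h_k=|c|+|c'|-1-\des(cc')$, so~\eqref{eq:rule} reads
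\[
\lambda_i-h_j\geq\lambda_{i+1}-h_k+2-|c'|.
\]
In the four cases (T1)--(T4), substituting~\eqref{eq:labels} gives respectively
\[
p\geq p'+1,\qquad p\geq e+h_{j+1},\qquad e+h_{j+1}\geq p+1,\qquad e+h_{j+1}\geq e'+h_{j+2}.
\]
The first three are (T1)--(T3). The fourth is equivalent to (T4), because $e-e'$ is even and $h_{j+2}-h_{j+1}\in\{-1,0\}$.

\emph{Small parts.} Every part must be positive, and at least $2$ if its colour has two letters. All the bounds in~\eqref{eq:rule} are positive, so it is enough to require this of the last part. Its least permitted value is $1=h_m$ if its colour has one letter. Otherwise that value is $2$ for $ba$ and $3$ for the other colours, which is $h_{m-1}+h_m$ in both cases. So the requirement is that the last label be non-negative.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}
\label{sec:merge}

The colours play no further role. We use only that $h_m=1$ and $0\leq h_j-h_{j+1}\leq1$.

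\subsection{The comparison rule}
Conditions (T2) and (T3) decide the order of a square and a domino that are adjacent. The same inequality works when they are not.

\begin{lemma}
\label{lem:compare}
Suppose that a tile of an admissible tiling starts at cell $j$, and that tiles of both kinds occur on the cells $j,\dots,m$. Let $p$ and $e$ be the labels of the first square and the first domino on these cells. Then the tile starting at $j$ is a square if and only if $p\geq e+h_{j+1}$.
\end{lemma}

\begin{proof}
If it is a square, let the domino $e$ start at cell $j+\ell$, so that the cells $j,\dots,j+\ell-1$ carry squares. By (T1) and (T2),
\[
p\geq(\ell-1)+e+h_{j+\ell}\geq e+h_{j+1}.
\]
If it is a domino, then the tile just before the square $p$ is a domino starting at some cell $k\geq j$, and its label $e'$ is at most $e$ by (T4). By (T3),
\[
p<e'+h_{k+1}\leq e+h_{j+1}.\qedhere
\]
\end{proof}

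\subsection{From tilings to lists}
We show that the two lists of an admissible tiling satisfy~\eqref{eq:lists}. Clearly $r+2t=m$, and the domino labels are even by definition.

Take a square $p$ on cell $j$, and let $p'$ be the next square. If they are adjacent, then $p>p'$ by (T1). If not, a domino $e$ starts at $j+1$, and Lemma~\ref{lem:compare} at that cell, together with (T2), gives
\[
p'<e+h_{j+2}\leq e+h_{j+1}\leq p.
\]

Take a domino $e$ starting at cell $j$, and let $e'$ be the next domino. If they are adjacent, then $e\geq e'$ by (T4). If not, there is a square $p$ on cell $j+2$, and Lemma~\ref{lem:compare} at that cell, together with (T3), gives
\[
e'+h_{j+3}\leq p<e+h_{j+1}\leq e+h_{j+3}+2.
\]
Since $e$ and $e'$ are even, $e'\leq e$.

Both lists are thus sorted, and the one containing the label of the last tile is non-negative. It remains to check the final entry of the other list, if there is one. If this entry labels a square, that square is followed by a domino with a non-negative label, so the entry is positive by (T2). If it is the label $e$ of a domino, that domino is followed by $\ell\geq1$ squares, the first of which has label at least $\ell-1$. Then (T3) gives
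\[
\ell-1<e+h_{m-\ell}\leq e+\ell+1.
\]
Hence $e>-2$, and $e\geq0$ because $e$ is even.

\subsection{From lists to tilings}
Given two lists satisfying~\eqref{eq:lists}, we merge them by laying tiles from left to right. Let $j$ be the first uncovered cell, and let $p$ and $e$ be the first unused entries of the two lists.
\begin{quote}
\emph{If $p\geq e+h_{j+1}$, lay a square labelled $p$. Otherwise lay a domino labelled $e$.}
\end{quote}
Once a list is exhausted, lay the remaining entries of the other in order. As $r+2t=m$, this covers the row exactly.

The resulting tiling is admissible. Conditions (T1) and (T4) and the sign of the last label come from~\eqref{eq:lists}. If a tile starting at cell $j$ is followed by a tile of the other kind, then their labels are the very entries $p$ and $e$ that were compared at cell $j$, so (T2) or (T3) holds.

Finally, by Lemma~\ref{lem:compare}, an admissible tiling with the given lists has to make the same choice as our rule at every step. So each element of $\cL_m$ comes from exactly one admissible tiling. This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{th:main}.\qed

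\subsection{An example}
The partition $12_a+7_b+6_a+5_a+2_b+1_b+1_a$ of $34$ has word $w=abaabba$. Here $h=(5,4,4,3,2,1,1)$ and $\mu=(7,3,2,2,0,0,0)$, so the two lists are $(7,3,0)$ and $(4,0)$. The comparisons
\[
7<4+h_2,\qquad 7\geq0+h_4,\qquad 3\geq0+h_5,\qquad 0<0+h_6
\]
produce a domino $4$, a square $7$, a square $3$ and a domino $0$, and the square $0$ comes last. Adding back the $h_j$ gives the partition $13_{ab}+11_a+6_a+3_{b^2}+1_a$ of $34$, which lies in $\cD_w$.

\section{Conclusion}

The proof shows that minimal partitions do apply to Siladi\'c's theorem, provided that one fixes the word of letters and leaves free the way it is cut into colours. By Lemma~\ref{lem:tilings} and Proposition~\ref{prop:key}, the partitions in $\cD_w$ with $r$ one-letter and $t$ two-letter parts, where $r+2t=m$, have generating function
\[
\frac{q^{h_1+\cdots+h_m+r(r-1)/2}}{\prod_{i=1}^r(1-q^i)\prod_{i=1}^t(1-q^{2i})}.
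\]
What is left of Theorem~\ref{th:main} is the identity $(1+x)/(1-x^2)=1/(1-x)$, used once for each possible value of the $\mu_j$.

The labels also explain Konan's algorithm. In our notation, its first step pairs off equal entries of $\mu$, and his exchange $\Lambda$ \cite[Section~3.1]{Konan20} swaps a square with an adjacent domino while each keeps its label. By Proposition~\ref{prop:key}, the only admissible tiling that such swaps can reach is the one we build. Our merge therefore computes his bijection in a single pass.

Section~\ref{sec:merge} does not depend on the number of letters, but it does need the steps of $h$ to be $0$ or $1$. One may ask whether a similar merge exists for larger steps, or for colours of three or more letters.

\end{document}
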